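# Central forces on manifolds without symmetry: Fomenko's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a planet attracted to a point of an arbitrary Riemannian manifold by a force that depends only on the distance. For surfaces we prove a criterion, sharp apart from a borderline case, for all non-radial orbits to stay in annuli forever. Newton's law has this property on every positively curved surface, in particular on the triaxial ellipsoid. On every surface that is not a surface of revolution, some law with a Newtonian singularity makes a planet fall into the Sun. The annuli do not come from integrability: on a non-symmetric analytic surface no power law, outside an explicit discrete set of exponents, has an additional analytic integral. For irrational exponents we find all analytic integrals in every dimension and classify the integrable three-dimensional manifolds.

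## 1. Introduction

### 1.1. Classical results

In a central field on a surface of revolution the angular momentum is conserved. Hence a bound planet that does not move radially keeps away from the centre, and its orbit is either closed or dense in an annulus. The theorems of Bertrand [1], Darboux [2], Perlick [3] and Zagryadskii, Kudryavtseva and Fedoseev [4] determine when all such orbits close. All of them start from this conservation law.

Without symmetry it is lost, and we use the following theorem in its place. A map of an annulus has the *intersection property* if every essential simple closed curve meets its image.

**Theorem 1** (Moser's small twist theorem [5], see also [6]). *Let $B$ be a smooth function on $[1,2]$ with $B'\ne0$. There exist $\ell$ and $\epsilon>0$, depending only on $B$, with the following property. Let*
$$(\vartheta,z)\mapsto\big(\vartheta+\omega+\mu(B(z)+e_1),\ z+\mu e_2\big),\qquad \omega\in\mathbb R,\quad 0<|\mu|<1,$$
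*be an embedding of $S^1\times[1,2]$ into $S^1\times\mathbb R$ with the intersection property, where $\|e_1\|_{C^\ell}+\|e_2\|_{C^\ell}<\epsilon$. Then it has an essential invariant $C^1$ curve on which it is conjugate to an irrational rotation.*

### 1.2. Statement of the problem

A. T. Fomenko posed the following problem [4, §1.4, Problem 3]. Mark a point, the Sun, on a surface that need not be a surface of revolution. For which attracting potentials, depending only on the distance to the Sun, does every slow non-radial planet stay in an annulus? He observed that an additional integral with toric level sets would suffice, proposed the triaxial ellipsoid as the first case, and asked the same question in higher dimensions.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, let $o$ be the Sun, and let $r$ be the distance from $o$. We work in a ball $r<r_*$, where $r_*$ does not exceed the injectivity radius at $o$. Let $S$ be the unit sphere in $T_oM$. In geodesic polar coordinates,
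$$H=\tfrac12\big(p^2+G_r(\eta)\big)+v(r),\qquad r^2G_r(\eta)=|\eta|^2+Q(r,\eta),\qquad Q\sim\sum_{s\ge2}r^sQ_s(\eta).$$
Here $p$ is the radial momentum, $\eta\in T^*S$, $|\eta|$ is the round norm, and $Q$ is quadratic in $\eta$ and smooth up to $r=0$. Orbits with $\eta=0$ are called *radial*. Time is denoted by $\tau$.

For $n=2$ write $g=dr^2+f(r,\theta)^2d\theta^2$, $\eta=(\theta,L)$ and $Q_s=\gamma_s(\theta)L^2$. If $K$ is the curvature and $e_\theta\in S$ is the unit vector with angle $\theta$, the Jacobi equation gives
$$f^{-2}=r^{-2}+\tfrac13K(o)+\tfrac16\,dK_o(e_\theta)\,r+O(r^2).\tag{1}$$
The angular equations of motion are
$$\dot\theta=f^{-2}L,\qquad \dot L=-\tfrac12\,\partial_\theta(f^{-2})\,L^2.\tag{2}$$

**Definition 1.** A *law with exponent* $\alpha\in(0,2)$ is a potential $v=-r^{-\alpha}+v_0(r)$ with $v'>0$, where $v_0$ is smooth on $[0,r_*)$ and $v_0(0)=0$. A law with exponent $0$ is a smooth potential $v=v_0$ with $v_0(0)=v_0'(0)=0$ and $v'>0$ for $r>0$; Hooke's law is an example. Put
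$$\sigma=\frac2{2-\alpha}.$$
An energy $E$ is *bound* if $E=v(b)$ for some $b\in(0,r_*)$. Motion with this energy takes place in the disc $r\le b$.

**Remark 1.** Let $n=2$ and let $E$ be bound. By (1) and (2), $1/L$ has bounded derivative, and conservation of energy gives $r\ge\mathrm{const}\cdot|L|^\sigma$. So non-radial orbits exist for all time. The question is what happens as $\tau\to\infty$.

**Definition 2.** A law *confines* at a bound energy $E$ if there is $C$ such that
$$C^{-1}\le L(\tau)/L(0)\le C$$
for all non-radial orbits of energy $E$ and all $\tau\in\mathbb R$. Each such orbit then stays in an annulus $\mathrm{const}\cdot|L(0)|^\sigma\le r\le b$. A non-radial orbit *falls* if $L\to0$ and $\liminf r=0$ as $\tau\to+\infty$.

### 1.3. Development of the question

Later work on Bertrand's problem has treated Runge–Lenz integrals [7], equators [8], magnetic fields [9], pseudo-Riemannian metrics [10] and closure at prescribed energies [11], in each case with rotational symmetry. We know of no earlier work on Fomenko's problem. The obstructions to integrability of Bolotin and Kozlov [12] are topological, and they give nothing for one centre in a disc.

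Several ideas used here have precedents. For resonant oscillators, bounded and unbounded motions were distinguished by the zeros of one periodic function in the work of Alonso and Ortega [13] and Ortega [6, 14]. Our averaging and trapping steps in §5.1 follow those ideas. The analogous pair of results for billiards is due to Lazutkin [15] and Mather [16]. McGehee [17] blew up the collision for power laws and showed that it is regularizable exactly when $\sigma$ is an integer. Our proof of non-integrability separates the non-integer powers in the passage near collision, as is done for Dulac series at a saddle.

### 1.4. Some unsolved problems

The following questions are not settled here.

1. Decide confinement when the function $\bar c$ of Theorem 2 has zeros, all of them degenerate.
2. Decide analytic integrability for the exponents excluded in Theorem 3. Newton's exponent is one of them. Its collision is regularizable, so our obstruction vanishes.
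3. Decide confinement for $n\ge3$ when $|\eta|$ is not conserved.

The results are stated in §2. In §3 we apply them to the classical laws and to the ellipsoid. The technical theorem is proved in §4, and the main theorems in §5.

## 2. Formulation of the main results

### 2.1. Motion in annuli on an arbitrary surface

Fix a bound energy $E=v(b)$. Put $A=1$ if $\alpha>0$ and $A=E$ if $\alpha=0$. For $\alpha=0$ or $\alpha>2/3$ define the *precession function*
$$c(\theta)=\lim_{\varepsilon\to0}\left(2\int_\varepsilon^b\frac{dr}{f(r,\theta)^2\sqrt{2(E-v)}}-\frac{2\sigma}{\sqrt{2A}}\,\varepsilon^{-1/\sigma}\right).\tag{3}$$
This is the finite part of $\oint f^{-2}d\tau$ along the radial orbit with direction $\theta$. Let $\bar c$ be the average of $c$ over the closed group of rotations generated by $\theta\mapsto\theta+\pi\sigma$. Thus $\bar c=c$ for $\alpha=1$, and $\bar c$ is constant for irrational $\alpha$.

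**Theorem 2** (criterion for motion in annuli). *Consider any smooth surface, any law with exponent $\alpha\in[0,2)$ and any bound energy $E$.*

(A) *Suppose that $0<\alpha\le2/3$ and $E\neq0$, or that $\alpha\notin(0,2/3]$ and $\bar c$ has no zeros. Then the law confines. Moreover, there are invariant tori with arbitrarily small $|L|$, every orbit of which is dense in an annulus $r_-(\theta)\le r\le r_+(\theta)$.*

(B) *Suppose that $\alpha\notin(0,2/3]$ and $\bar c$ has a simple zero. Then some orbit falls.*

The surface is not assumed to be close to a surface of revolution, and the energy is not assumed to be low.

**Corollary 1** (the classical laws).

(A) *If $K>0$ on the disc $r<r_*$, then Hooke's law $r^2/2$ and the laws $-r^{-\alpha}$ with $0<\alpha\le1$ confine at every bound energy. If $K<0$, the same holds for Hooke's law and for $1\le\alpha<2$.*

(B) *On any surface, the law $-r^{-\alpha}$ with $\alpha\in(0,2)$, $\alpha\neq1$, confines at all sufficiently low energies. So does Newton's law $-1/r$ if $K(o)\ne0$.*

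(C) *If $K(o)=0$ and $dK_o\ne0$, then Newton's law has a falling orbit at every sufficiently low energy.*

**Corollary 2** (characterization of surfaces of revolution). *The disc $r<r_*$ is rotationally symmetric about the Sun if and only if every law with exponent $1$ confines at every bound energy.*

### 2.2. First integrals

Let $\alpha>0$, and let $\Sigma_E$ be the part of the level $H=E$ lying over a small punctured ball about $o$. Here $E$ need not be bound. Integrals are assumed smooth, or analytic, on all of $\Sigma_E$, including its radial orbits. No polynomial dependence on the momenta is assumed.

For a surface, the *order of asymmetry* is the least $s$ for which $\gamma_s$ is not constant. By (1) it is at least $3$, with equality exactly when $dK_o\ne0$. For an analytic surface it is infinite only if the surface is rotationally symmetric near $o$.

**Theorem 3** (absence of integrals on surfaces). *Let the order of asymmetry be $s<\infty$. Suppose that none of $\sigma,2\sigma,\dots,s\sigma$ is an integer and that $E\ne0$. Then every smooth first integral on $\Sigma_E$ is constant to infinite order along the radial orbits. If $g$ and $v$ are analytic, every analytic first integral on $\Sigma_E$ is constant.*

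The excluded exponents form a discrete subset of $(0,2)$.

In any dimension, call a function $a(\eta)$ on $T^*S$ an *angular integral* if it is polynomial on the fibres and Poisson commutes with every $G_r$. Such a function is conserved for all central potentials at once.

**Theorem 4** (description of all integrals). *Let $n\ge2$, let $g$ and $v$ be analytic, and let $\alpha$ be irrational. For any $E$, every analytic first integral on $\Sigma_E$ has, near the radial orbits, the form*
$$F=\sum_{j\ge0}a_j(\eta),$$
*where $a_j$ is an angular integral, homogeneous of degree $j$.*

The Runge–Lenz vector shows that this fails for $\alpha=1$.

**Corollary 3** (integrable manifolds). *Under the hypotheses of Theorem 4, suppose that $\Sigma_E$ carries $n-1$ independent commuting analytic integrals. Then all the functions $G_r$ commute with each other and with $|\eta|^2$. For $n=2$ this means rotational symmetry. For $n=3$ it means that in normal coordinates $x$, with momenta $\xi$, the dual metric is*
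$$|\xi|^2+A_1(r)\,|x\times\xi|^2+A_2(r)\,q(x\times\xi)\tag{4}$$
*for one fixed quadratic form $q$. Conversely, for the metrics (4) every central force is Liouville integrable and conserves $|x\times\xi|$.*

In (4), $A_1$ and $A_2$ can be arbitrary even analytic functions near $r=0$. If $A_2(0)\ne0$ and $q$ has three distinct eigenvalues, then the curvature tensor at $o$ has no continuous symmetry. So integrability forces symmetry on surfaces but not in dimension three.

### 2.3. The technical theorem

We write $O_*(L^a)$ for a function of an angle $\varphi$ and of $L>0$ all of whose derivatives $(L\partial_L)^i\partial_\varphi^j$ are $O(L^a)$. The symbol $o_*$ is defined in the same way.

**Theorem 5** (the return map near the radial orbits). *Let $n=2$ and let $E$ be bound. Parametrize the pericentres of orbits with small $L>0$ by $L$ and $\varphi=\theta+\pi\sigma/2$. The map $P$ from one pericentre to the next is exact symplectic. If $\alpha=0$ or $\alpha>2/3$, then for some $\delta>0$*
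$$P(\varphi,L)=\Big(\varphi+\pi\sigma+c(\varphi)L+O_*(L^{1+\delta}),\ \ L-\tfrac12c'(\varphi)L^2+O_*(L^{2+\delta})\Big).\tag{5}$$
*If $0<\alpha\le2/3$, then for some $\beta>0$*
$$P(\varphi,L)=\Big(\varphi+\pi\sigma-\beta E\,\nu(L)+o_*(\nu(L)),\ \ L+O_*(L^2)\Big),\tag{6}$$
*where $\nu(L)=L^{2\sigma-2}$ for $\alpha<2/3$ and $\nu(L)=L\log(1/L)$ for $\alpha=2/3$.*

## 3. A special case: the classical laws and the ellipsoid

**Proof of Corollary 1.** For $\alpha\le2/3$ apply Theorem 2(A) directly. In the other cases write
$$c=c_0+\oint(f^{-2}-r^{-2})\,d\tau,$$
where $c_0$ is the value of (3) for $f=r$. For Hooke's law $c_0=0$. For $v=-r^{-\alpha}$, Euler's beta integral gives
$$c_0=\frac{\sqrt{2\pi}}{\alpha}\,\frac{\Gamma(\frac12-\frac1\alpha)}{\Gamma(1-\frac1\alpha)}\,b^{-1/\sigma}.$$
This is positive for $2/3<\alpha<1$, zero for $\alpha=1$, and negative for $1<\alpha<2$.

The Jacobi equation gives $f<r$ if $K>0$ and $f>r$ if $K<0$. So in each case of (A) the function $c$ has a strict sign, and hence so does $\bar c$.

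Let $T$ be the period of a radial orbit, and $\langle r\rangle\asymp b$ the time average of $r$ on it. As $b\to0$ we have $T\to0$, and (1) gives
$$c=c_0+T\Big(\tfrac13K(o)+\tfrac16\langle r\rangle\,dK_o(e_\theta)+O(b^2)\Big)$$
in the $C^1$ norm. Parts (B) and (C) follow from Theorem 2. ∎

**Proof of Corollary 2.** If the disc is symmetric, $L$ is conserved. Otherwise choose $\theta_0$ such that $k(r)=\partial_\theta(f^{-2})(r,\theta_0)$ is not identically zero. Define a law with exponent $1$ by
$$v'(r)=f(r,\theta_0)^{-2}.$$
For $\theta=\theta_0$ the integral in (3) equals $2\sqrt{2(E-v(\varepsilon))}$. Hence $c(\theta_0)=0$ at every bound energy. Also
$$c'(\theta_0)=\sqrt2\int_{-\infty}^E\frac{k}{v'}\,\frac{dv}{\sqrt{E-v}},\qquad \frac k{v'}=O(|v|^{-3})\ \text{ as }v\to-\infty .$$
If this vanished for all bound $E$, Abel inversion would give $k\equiv0$. So at some energy $\theta_0$ is a simple zero, and Theorem 2(B) gives a falling orbit. ∎

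Now take a triaxial ellipsoid with semi-axes $d_1,d_2,d_3$. Its curvature is a positive multiple of $(\sum x_i^2/d_i^4)^{-2}$, whose only critical points are the six vertices. A local Killing field would extend to the whole ellipsoid [18] and vanish at all six, whereas a nonzero Killing field on a sphere has two zeros. So the order of asymmetry is finite at every point, and it equals $3$ away from the vertices. Wherever the Sun is placed, we obtain the following answer to Fomenko's question.

- Newton's and Hooke's laws confine as long as the accessible disc stays within the injectivity radius. Every law $-r^{-\alpha}$, $0<\alpha<2$, confines at low energies.
- Some other law with a Newtonian singularity has a falling orbit.
- Outside a discrete set of exponents, the law $-r^{-\alpha}$ has no additional analytic integral. If the Sun is not a vertex, the only possible exceptions have $2\sigma\in\mathbb Z$ or $3\sigma\in\mathbb Z$.

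## 4. Proof of the technical theorem

### 4.1. Reduction near the Sun

In this subsection $n\ge2$ is arbitrary. Put $t=rp$ and $h=\log r$. The equation $H=E$ becomes
$$t^2+|\eta|^2+Q(r,\eta)=2Ar^{2/\sigma}\big(1+\varkappa(r)\big),\tag{7}$$
where $\varkappa=r^\alpha(E-v_0)$ for $\alpha>0$ and $\varkappa=-v_0/E$ for $\alpha=0$. Set
$$\rho=\sqrt{t^2+|\eta|^2},\qquad \bar r=(\rho^2/2A)^{\sigma/2},\qquad m=\begin{cases}2\sigma-2,&\alpha>0,\\2,&\alpha=0.\end{cases}$$

Let $\mathcal S^w$ denote the smooth functions on $0<\rho<\rho_0$ whose derivatives of order $k$ in $t$ and the fibre variables, and of any order along $S$, are $O(\rho^{w-k})$. The Poisson bracket of $T^*S$ maps $\mathcal S^w\times\mathcal S^{w'}$ into $\mathcal S^{w+w'-1}$. Homogeneity always refers to the joint scaling of $t$ and the fibre variables. The letter $\delta$ denotes a small positive number that may change from line to line.

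**Lemma 1.** *Near the Sun, $(t,\eta)$ are coordinates on the energy level, and*
$$h=h_0+h_1,\qquad h_0=\log\bar r,\qquad h_1\in\mathcal S^m.$$
*The function $h$ is even in $t$ and in the fibre variables. The orbits, parametrized by $t$, are the trajectories of $X=\partial_t+\{\cdot,h\}$. For every function $a(\eta)$,*
$$\{a,h\}=\frac{\sigma}{2\rho^2}\,(1+\mathcal S^m)\,\big(\{a,|\eta|^2\}+\{a,Q\}\big),\tag{8}$$
*where the last bracket is taken at fixed $r$. If $\alpha>0$, then*
$$h_1=-\sigma2^{-\sigma}E\,\rho^{2\sigma-2}+\mathcal S^{m+\delta}.\tag{9}$$

**Proof.** For small $r$, equation (7) shows that $r/\bar r$ is close to $1$. With $r=\bar re^{h_1}$ it reads
$$e^{2h_1/\sigma}\big(1+\varkappa(\bar re^{h_1})\big)-Q(\bar re^{h_1},\eta/\rho)=1.$$
By the implicit function theorem, $h_1$ is a smooth function of $\bar r$, $\eta/\rho$ and, if $\alpha>0$, of $\bar r^\alpha$. It is a smooth multiple of $\bar r^2$ plus, if $\alpha>0$, a smooth multiple of $\bar r^\alpha$ with leading coefficient $-\sigma E/2$. This gives $h_1\in\mathcal S^m$ and (9).

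Since $p\,dr=t\,dh=d(th)-h\,dt$, the Poincaré–Cartan form of the level is, up to an exact form, that of the time-dependent Hamiltonian $h$ on $T^*S$. Taking the bracket of (7) with $a$ gives (8). ∎

By (8), the derivative of $\log|\eta|$ along trajectories is bounded. So $|\eta|$ changes only by a bounded factor on a fixed small interval $|t|\le t_0$.

Let $\Phi_\varphi$ be the unit-speed geodesic flow of the round sphere on $T^*S\setminus0$. It has period $2\pi$. The trajectories of $X_0=\partial_t+\{\cdot,h_0\}$ with $\eta\neq0$ are
$$t\mapsto(t,\Phi_{\sigma\psi}\eta),\qquad \psi=\arctan(t/|\eta|).\tag{10}$$

### 4.2. Proof of Theorem 5

*Step 1.* Let $n=2$. Since $h_1$ is even in $L$, we have $\partial_Lh_1=Lk_1$ with $k_1\in\mathcal S^{m-2}$. By (1) and (8), $\partial_\theta h=L^2k_2$ with $k_2\in\mathcal S^{3\sigma-2}$; in particular $k_2$ is bounded. The equations of motion are
$$\frac{d\theta}{dt}=\frac{\sigma L}{t^2+L^2}+Lk_1,\qquad \frac{dL}{dt}=-L^2k_2.$$

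Start at a pericentre $t=0$ with data $(\theta_0,\lambda)$. In the variables $(\theta,\log L)$, all derivatives of the right-hand sides are bounded by multiples of $\lambda(t+\lambda)^{-2}+\lambda(t+\lambda)^{m-2}$. The integral of this majorant over $[0,t_0]$ is bounded uniformly in $\lambda$. By Gronwall's inequality, all derivatives of the solution with respect to $(\theta_0,\log\lambda)$ are bounded.

Integrating the second equation gives $\log(L(t)/\lambda)=O_*(\lambda t)$. Substituting this into the first gives
$$\theta(t)=\theta_0+\sigma\arctan(t/\lambda)+\int_0^tLk_1\,dt+O_*\big(\lambda^2\log(1/\lambda)\big).\tag{11}$$

*Step 2.* Let $m>1$, that is, $\alpha=0$ or $\alpha>2/3$. Put $\varphi=\theta_0+\pi\sigma/2$. Then (11) gives $\theta(t)=\varphi+O_*(\lambda/(t+\lambda))$.

For $t\ge\lambda$ it follows that $k_1(t,\theta(t),L(t))-k_1(t,\varphi,0)=O_*(\lambda t^{m-3})$. The interval $t\le\lambda$ contributes $O_*(\lambda^{m-1})$ to the integral of either term. The same reasoning applies to $k_2$, and $k_2=\frac12\partial_\theta k_1$ at $L=0$. Therefore
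$$\theta(t_0)=\varphi+c_1(\varphi)\lambda+O_*(\lambda^{1+\delta}),\qquad L(t_0)=\lambda-\tfrac12c_1'(\varphi)\lambda^2+O_*(\lambda^{2+\delta}),$$where
$$c_1(\varphi)=-\frac\sigma{t_0}+\int_0^{t_0}k_1(t,\varphi,0)\,dt.$$

Comparison with (2) shows that $(\sigma t^{-2}+k_1)\,dt=f^{-2}d\tau$ on a radial orbit. Hence
$$c_1=\lim_{t_1\to0}\Big(\int_{t_1\le t\le t_0}f^{-2}d\tau-\frac\sigma{t_1}\Big).$$
On that orbit $t=\sqrt{2A}\,r^{1/\sigma}(1+O(t^m))$. Since $m>1$, the subtracted term can be replaced by half of the one in (3). By time reversal, the incoming passage from $t=-t_0$ to the pericentre makes the same contribution.

The outer passage from $t=t_0$ through the apocentre to $t=-t_0$ is smooth across $L=0$, because $v'(b)>0$. By (2) it has the form
$$(\theta,L)\mapsto\big(\theta+c_2L+O(L^2),\ L-\tfrac12c_2'L^2+O(L^3)\big),$$
where $c_2=\int f^{-2}d\tau$ over that part of the radial orbit. Composing the three maps and using $2c_1+c_2=c$ gives (5).

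*Step 3.* Let $m\le1$. By (9),
$$k_1=-\sigma(\sigma-1)2^{1-\sigma}E\rho^{2\sigma-4}+\mathcal S^{m-2+\delta}.$$
The integral $\int_0^{t_0}\lambda(t^2+\lambda^2)^{\sigma-2}dt$ is a positive multiple of $\nu(\lambda)$ plus $O_*(\lambda)$. All other corrections in (11), and the outer passage, contribute $o_*(\nu(\lambda))$ to the angle. The change of $L$ is $O_*(\lambda^2)$. This gives (6).

Finally, the flow preserves the integral of $p\,dr+L\,d\theta$ over closed curves in the energy level, and $p=0$ on the section. So $P$ is exact. ∎

## 5. The general case of motion in a central field

### 5.1. Proof of Theorem 2

By time reversal it suffices, for (A), to consider $L>0$. Put $\omega=\pi\sigma$. Being exact, $P$ has the intersection property.

*Step 1. Invariant curves for $0<\alpha\le2/3$.* Substitute $L=\lambda z$, $z\in[1,2]$, in (6). We obtain a map as in Theorem 1, with $\mu=-\beta E\nu(\lambda)$, $B(z)=z^m$, and $e_1,e_2\to0$ in $C^\ell$ as $\lambda\to0$. So for every small $\lambda$ there is an invariant curve on which $L\asymp\lambda$.

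*Step 2. Invariant curves in the other cases.* Write
$$c-\bar c=u(\varphi+\omega)-u(\varphi)+e.$$
If $\sigma$ is rational, Fourier series give a smooth $u$ with $e=0$. If $\sigma$ is irrational, take for $u$ a trigonometric polynomial that makes $e$ as small as we wish in $C^{\ell+1}$. The substitution
$$(\varphi,L)\mapsto\big(\varphi-uL,\ L+\tfrac12u'L^2\big)$$
preserves the form (5) and replaces $c$ by $\bar c+e$.

Suppose that $\bar c$ has no zeros. Introduce
$$\vartheta=\kappa\int_0^\varphi|\bar c|^{-1/2}d\varphi,\qquad J=\kappa^{-1}|\bar c|^{1/2}L,$$
where $\kappa$ is chosen so that $\vartheta$ has period $2\pi$. Since $\bar c$ is invariant under rotation by $\omega$, we have $\vartheta(\varphi+\omega)=\vartheta(\varphi)+\omega$. Apart from the terms containing $e$, the map becomes
$$(\vartheta,J)\mapsto\big(\vartheta+\omega\pm\kappa^2J+O_*(J^{1+\delta}),\ J+O_*(J^{2+\delta})\big).$$
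Put $J=\lambda z$. Choose first $e$ and then $\lambda$ small. Theorem 1 applies with $\mu=\lambda$ and $B(z)=\pm\kappa^2z$. Again, for every small $\lambda$ there is an invariant curve on which $L\asymp\lambda$.

*Step 3. Confinement.* The region between two disjoint invariant curves is invariant. So along an orbit of $P$ that starts with small $L$, the value of $L$ changes by at most a fixed factor. The same holds between consecutive pericentres.

Any trajectory on which $L$ is ever sufficiently small meets the section with a comparable value of $L$. On all other trajectories $L$ lies between two fixed positive constants. Hence the law confines.

Each invariant curve sweeps out a torus on which every orbit is dense. On this torus $\dot\theta>0$, so $\theta$ is a fibration over the circle. It has degree one on the invariant curve, so its fibres are connected. Each fibre is therefore a closed curve embedded in the $(r,p)$-plane, and it projects onto an interval $[r_-(\theta),r_+(\theta)]$ of positive length that varies continuously with $\theta$. This proves (A).

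*Step 4. Falling orbits.* Let $\varphi_0$ be a simple zero of $\bar c$. Then $\bar c$ is not constant, so the rotation by $\omega$ has finite order $N$. By (5),
$$P^N(\varphi,L)=\big(\varphi+N\bar c\,L+O(L^{1+\delta}),\ L-\tfrac12N\bar c\,'L^2+O(L^{2+\delta})\big).$$
Suppose that $\bar c\,'(\varphi_0)>0$. In a small box $|\varphi-\varphi_0|\le\varepsilon$, $0<L\le\lambda$, each step decreases $L$ by at least a fixed multiple of $L^2$. A point on the right side leaves the box to the right in one step, and a point on the left side leaves to the left.

On the top side, the points whose first exit is to the right and those whose first exit is to the left therefore form two disjoint nonempty open sets. By connectedness some point never leaves. Along its orbit $L\to0$. Its pericentre distances are comparable to $L^\sigma$, so it falls.

If $\bar c\,'(\varphi_0)<0$, apply the same argument to $P^{-N}$ and reverse time. This proves (B). ∎

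### 5.2. Three lemmas on the passage near collision

Let $n\ge2$ be arbitrary. For a smooth function $D$ on $0<\rho<\rho_0$ and for $t\ne0$, let $D^{(j)}(t)$ be the term of degree $j$ in its Taylor series at $\eta=0$. It is a homogeneous polynomial on the fibres of $T^*S$. Estimates and limits for such terms refer to their coefficients, with all derivatives along $S$.

The term $h^{(0)}$ depends only on $t$, we have $h^{(1)}=0$, and $h^{(k)}=O(|t|^{-k})$ for $k\ge2$. Thus
$$(XD)^{(j)}=\partial_tD^{(j)}+\sum_{k\ge2}\{D^{(j-k+1)},h^{(k)}\}.\tag{12}$$

Call $D$ *small to order $w$* if $D^{(j)}(t)\to0$ as $t\to0$ for all $j<w$. Induction in (12) gives the following. If $XD\in\mathcal S^{w-1}$, and $D^{(j)}\to0$ for all $j\le i$, where $i<w$, then
$$D^{(j)}=O(|t|^{w-j})\quad(j\le i),\qquad \partial_tD^{(j)}=O(|t|^{w-j-1})\quad(j\le i+1).\tag{13}$$

**Lemma 2.** *Let $w>0$ be a non-integer. Suppose that on the half $t\ge0$ the function $D$ is smooth and small to order $w$, and that $XD\in\mathcal S^{w-1}$ there. Then $D(0,\eta)=O(|\eta|^w)$. The same holds for the half $t\le0$.*

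**Proof.** Let $J=\lceil w\rceil$ and $T=\sum_{j<J}D^{(j)}$. The function $X(D-T)$ vanishes to order $J$ at $\eta=0$. By (13), its fibre derivatives of order $J$ are $O(t^{w-1-J})$ in any cone $|\eta|\le Ct$. So in such a cone
$$X(D-T)=O(|\eta|^Jt^{w-1-J}).$$

Follow the trajectory that has $|\eta|=\lambda$ at $t=0$. Along it $|\eta|\asymp\lambda$. At $t=t_0$ we have $D-T=O(\lambda^J)$. Integrating down to $t=\lambda$ adds $O(\lambda^w)$, because $w<J$. At $t=\lambda$ we have $T=O(\lambda^w)$. On $0\le t\le\lambda$ we have $XD=O(\lambda^{w-1})$. Adding these estimates proves the lemma. ∎

**Lemma 3** (integer orders). *Let $i\ge0$ be an integer, let $D$ be small to order $i$, and let $XD\in\mathcal S^{i-1+\delta}$. Then there is a function $u$, smooth for $\rho>0$ and homogeneous of degree $i$, such that $X_0u=0$ and $D-u$ is small to order $i+1$. If $\sigma$ is irrational, then $u$ is a polynomial $a(\eta)$ that commutes with $|\eta|^2$.*

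**Proof.** By (12) and (13), $\partial_tD^{(i)}=O(|t|^{\delta-1})$. So $D^{(i)}$ has limits $a_\pm$ as $t\to\pm0$. Put
$$u_\pm(t,\eta)=a_\pm\big(\Phi_{\sigma(\pm\pi/2-\psi)}\eta\big).$$
By (10), $X_0u_\pm=0$.

For $t>0$, the map inside $a_+$ is the flow of $|\eta|^2/2$ for time $\sigma|\eta|^{-1}\arctan(|\eta|/t)$. This time is a smooth function of $(t,\eta)$. Hence $u_+$ is smooth on $t\ge0$, $\rho>0$, and $u_+=a_++O(|\eta|^{i+1})$ for fixed $t>0$. The same holds for $u_-$ on $t\le0$.

We have $X(D-u_\pm)=XD-\{u_\pm,h_1\}\in\mathcal S^{i-1+\delta}$. Lemma 2 gives $D-u_\pm=O(|\eta|^{i+\delta})$ at $t=0$. By homogeneity $u_+=u_-$ there, and by (10) they agree wherever $\eta\neq0$. Together they define $u$.

The equality at $t=0$ says that $a_-=a_+\circ\Phi_{\pi\sigma}$. The polynomials $a_\pm$ have the same parity, and $\Phi_\varphi(-\eta)=-\Phi_{-\varphi}(\eta)$. So also $a_-=a_+\circ\Phi_{-\pi\sigma}$. Thus $a_+$ is invariant under $\Phi_{2\pi\sigma}$. For irrational $\sigma$ it is invariant under the whole flow, and then $u=a_+$. ∎

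Below, f.p. denotes Hadamard's finite part. All divergent powers that occur are non-integers. So no logarithms arise, and the finite part is unchanged by smooth changes of variable.

**Lemma 4** (non-integer orders). *Let $w>0$ be a non-integer and let $D$ be small to order $w$. Suppose that $XD=\chi+\mathcal S^{w-1+\delta}$, where $\chi$ is smooth for $\rho>0$ and homogeneous of degree $w-1$. Then for all $\eta\ne0$*
$$\mathrm{f.p.}\int_{-\infty}^{\infty}\chi(t,\Phi_{\sigma\psi}\eta)\,dt=0.$$

**Proof.** Put
$$u_\pm(t,\eta)=\mathrm{f.p.}\int_{\pm\infty}^t\chi\big(t',\Phi_{\sigma(\psi'-\psi)}\eta\big)\,dt',\qquad \psi'=\arctan(t'/|\eta|).$$
For $t>0$, the integrand of $u_+$ is $(t')^{w-1}$ times a smooth function of $(1/t',t,\eta)$, as in the proof of Lemma 3. So $u_+$ is smooth on $t\ge0$, $\rho>0$, and homogeneous of degree $w$. It is therefore small to order $w$, and it satisfies $X_0u_+=\chi$. The same holds for $u_-$ on $t\le0$.

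Decrease $\delta$ so that $[w,w+\delta]$ contains no integer. Lemma 2 gives $D-u_\pm=O(|\eta|^{w+\delta})$ at $t=0$. By homogeneity $u_+=u_-$ at $t=0$, which is the assertion. ∎

We shall use the classical formula, continued analytically to non-integer $x$,
$$I(x,y):=\mathrm{f.p.}\int_{-\pi/2}^{\pi/2}\frac{e^{\mathrm iy\psi}\,d\psi}{\cos^x\psi}=\frac{\pi\,2^x\,\Gamma(1-x)}{\Gamma\big(1-\frac{x+y}2\big)\,\Gamma\big(1-\frac{x-y}2\big)}.\tag{14}$$
It is nonzero unless one of the numbers $(x\pm y)/2$ is a positive integer.

Suppose that in Lemma 4 we have $\chi=\rho^{x-2}B(\eta)$, with $B$ homogeneous. Substitute $t=|\eta|\tan\psi$ and expand $B(\Phi_\varphi\eta)=\sum B_ke^{\mathrm ik\varphi}$. Applying the lemma at every point of this closed geodesic gives
$$I(x,k\sigma)\,B_k=0\qquad\text{for all }k\in\mathbb Z.\tag{15}$$

### 5.3. Proofs of Theorems 4 and 3 and of Corollary 3

**Proof of Theorem 4.** *Step 1.* Put $Q_0=|\eta|^2$. The numbers $i+s\sigma$, with integers $i\ge0$ and $s\in\{0,2,3,\dots\}$, form a discrete set $\Lambda$. Since $\sigma$ is irrational, each of them has only one such representation. We prove the following statement by induction on $w\in\Lambda$.

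*There are homogeneous polynomials $a_i$ of degrees $i<w$ such that $\{a_i,Q_s\}=0$ whenever $i+s\sigma<w$, and $D=F-\sum_{i<w}a_i$ is small to order $w$.*

For $w=0$ there is nothing to prove. Assume the statement for $w$. For each $i<w$ let $s\geq2$ be the least index with $i+s\sigma\ge w$. Then (8) gives
$$Xa_i=\frac\sigma2\,\rho^{-2}\,\bar r^{\,s}\{a_i,Q_s\}+\mathcal S^{i+s\sigma-1+\delta},\tag{16}$$
and the first term is homogeneous of degree $i+s\sigma-1$. Also $XD=-\sum Xa_i$.

If $w$ is an integer, all these degrees exceed $w-1$. Lemma 3 then provides a polynomial $a_w$ that commutes with $Q_0$, and $D-a_w$ is small to order $w+1$.

If $w=i+s\sigma$ with $s\ge2$, exactly one of the terms (16) has degree $w-1$. Lemma 4 gives (15) with $x=s\sigma$ and $B=\{a_i,Q_s\}$. Each of the numbers $(s\pm k)\sigma/2$ is irrational or zero, so $I(s\sigma,k\sigma)\ne0$ for all $k$. Hence $\{a_i,Q_s\}=0$.

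In both cases the statement holds for the next element of $\Lambda$.

*Step 2.* Every $a_i$ commutes with $|\eta|^2$ and with all $Q_s$. Since $Q$ is analytic in $r$, the polynomial $a_i$ is an angular integral. For each $J$, the function $F-\sum_{i\le J}a_i$ is therefore an exact integral that is small to order $J+1$. By (12) its Taylor terms of degree at most $J$ vanish identically. So $F^{(j)}=a_j$ for all $j$, and the analytic function $F$ is the sum of this series. ∎

**Proof of Theorem 3.** Let $F$ be a smooth integral. Apply Lemma 3 for $i=0,1,2,\dots$ in turn, for as long as its hypotheses hold, subtracting each time the resulting function $u_i$. We have $Xu_i=\{u_i,h_1\}$, and there are three cases.

(i) The function $u_i$ depends on $\theta$. By (8) and (9), the leading term of $Xu_i$ is a nonzero constant times $EL\rho^{2\sigma-4}\partial_\theta u_i$. It has degree $w_i-1$, where $w_i=i+2\sigma-2$.

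(ii) $u_i$ is a nonzero multiple of $L^i$ with $i\ge1$. By (8), the leading term of $Xu_i$ is a nonzero constant times $\rho^{s\sigma-2}L^{i+1}\gamma_s'(\theta)$. It has degree $w_i-1$, where $w_i=i+s\sigma$.

(iii) $u_i$ is constant. Put $w_i=\infty$.

These cases are exhaustive: if $u_i$ does not depend on $\theta$, then neither does the polynomial $a_+$ in Lemma 3, and $u_i=a_+$. None of $2\sigma$, $s\sigma$ and $(s-2)\sigma$ is an integer. So the finite numbers $w_i$ are distinct non-integers, and $w_i>i$.

Suppose that some $w_i$ is finite. Continue the construction until the next integer exceeds the least value $w=w_i$ obtained so far. Then $D=F-\sum_{j<w}u_j$ satisfies the hypotheses of Lemma 4, and $-\chi$ is the leading term of $Xu_i$.

In case (i), the function $\partial_\theta u_i$ is constant along the trajectories (10). Lemma 4 gives
$$I(2\sigma-2,0)\,\partial_\theta u_i=0.$$
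This is impossible, since $I(2\sigma-2,0)\neq0$ by (14).

In case (ii), note that $f/r$ is a smooth function of the normal coordinates. So $r^s\gamma_s(\theta)$ is a homogeneous polynomial of degree $s$, and the Fourier modes $k$ of $\gamma_s$ satisfy $|k|\le s$ and $k\equiv s\pmod2$. For these $k$, the numbers $(s\pm k)\sigma/2$ belong to $\{0,\sigma,\dots,s\sigma\}$, so $I(s\sigma,k\sigma)\neq0$. Now (15) gives $\gamma_s'=0$, contrary to the definition of $s$.

Hence $u_0$ is constant and all other $u_i$ vanish. So $F-u_0$ is an exact integral that is small to every order. By (12) it vanishes to infinite order on the radial orbits. In the analytic case it vanishes on the connected manifold $\Sigma_E$. ∎

**Proof of Corollary 3.** By Theorem 4, near the radial orbits the given integrals are functions of $\eta$ alone, and they commute with every $G_r$. They form a complete commuting system on an open subset of $T^*S$, which has dimension $2n-2$. Any two functions that commute with a complete system commute with each other. So $\{G_r,G_{r'}\}=0$ on that subset, and hence everywhere by analyticity. Letting $r'\to0$ in $r'^2G_{r'}$ gives $\{G_r,|\eta|^2\}=0$.

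For $n=2$ this says that $\partial_\theta f=0$.

For $n=3$ it says that $G_r$ is a quadratic Killing tensor of the round sphere. Such a tensor is a quadratic form in $\mathbf L=x\times\xi$ [19], and $|\mathbf L|=|\eta|$. The bracket of two quadratic forms with matrices $U$ and $W$ is a nonzero multiple of $\det(\mathbf L,U\mathbf L,W\mathbf L)$. Take $U$ diagonal and not scalar. The coefficients of the monomials $L_i^2L_j$ in this determinant vanish exactly when $W$ is diagonal too. The coefficient of $L_1L_2L_3$ then vanishes exactly when $W$ is a linear combination of $U$ and the identity. So all $G_r$ lie in the span of $|\mathbf L|^2$ and one form $q$. This is (4).

Conversely, for the metric (4) and any central potential, $H$, $|\mathbf L|^2$ and $q(\mathbf L)$ are independent commuting integrals. If $q$ is a multiple of $|\mathbf L|^2$, use $L_3$ in its place. ∎
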